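# Lossless Stability of Strong-to-Weak Spontaneous Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong-to-weak spontaneous symmetry breaking (SW-SSB) is diagnosed by long-range order of the fidelity correlator. The stability theorem of Lessa *et al.* shows that this order survives a strongly symmetric channel of depth $D$, with a guaranteed magnitude $\exp(-\mathrm{Poly}(D))$. We prove a stability theorem with no dependence on depth, for every compact on-site symmetry group. The fidelity correlator of block charges, which defines the same order, never decreases along the light cone. A recovery map converts it into a correlator of local charge-inserting operations, up to an explicit entropic correction. For the local order parameter of an infinite system this correction disappears. In translation-invariant clustering states we also prove a zero–one law: any nonzero order implies that a charge can be inserted with fidelity arbitrarily close to one, after any symmetric evolution of finite depth or duration. Two examples show that the exponential loss is unavoidable for single charged operators, and that the entropic correction is necessary in finite systems. Finally, we prove the conjectured SW-SSB of canonical Gibbs states at every nonzero temperature, away from extremal fillings.

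## I. Introduction

A mixed state has a *strong* symmetry if $U\rho\propto\rho$, and a *weak* symmetry if $U\rho U^\dagger=\rho$. A strong symmetry can break spontaneously to a weak one [1–3]. Lessa, Ma, Zhang, Bi, Cheng and Wang [1] defined this phenomenon through long-range order of the fidelity correlator
$$F\big(\rho,\;O(x)O^\dagger(y)\,\rho\,O(y)O^\dagger(x)\big),$$
in the absence of ordinary long-range order. Their central result is that this order cannot be removed by a strongly symmetric finite-depth channel.

That theorem loses a factor exponential in the volume of the light cone. Mixed-state phases, however, are usually defined by channels of polylogarithmic depth with inverse-polynomial errors [4]. At such depths the guaranteed correlator can be smaller than the permitted error.

Later work extended stability to the Rényi-1 correlator [5,6]. It has also been extended to the local formulation of SW-SSB [7–9], for finite-depth channels [7] and for the more general bath evolutions of Ref. [8]. These theorems state that the order remains nonzero, and the quantitative bound in the recent review [10] still depends on depth. This leaves open whether symmetric evolution can make the order arbitrarily weak.

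We show that the loss comes from requiring a *single* operator to create the charge. We allow any local symmetric operation to absorb a probe charge, and we compare the resulting correlator with that of a coarse-grained state which keeps only block charges. All three correlators define the same long-range order. The block correlator is exactly monotone (Theorem 1). In infinite systems, the optimal insertion fidelity is itself monotone, and it equals $0$ or $1$ in translation-invariant clustering states (Theorems 3 and 4).

Several ingredients have precedents. That symmetric local channels change a truncated symmetry operator only near its boundary is used in Refs. [11,12]. Inference of a region's $\mathrm U(1)$ charge is studied in Ref. [13], and a fidelity for a particle-number register appears in Ref. [14]. Fidelity correlators with channel insertions appear in Ref. [15]. Local Petz recovery was applied to mixed-state phases in Ref. [4], and its symmetry was noted in Ref. [1].

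Section II contains the definitions and stability theorems. Section III treats thermal states and the two examples that establish optimality. Section IV concludes, and two estimates are proved in the Appendices.

## II. Definition and Properties

Let $G$ be a compact group, possibly finite, acting on site on a lattice of finite-dimensional spins. A state is *invariant* if it commutes with the symmetry. Every strongly symmetric state is invariant.

An *operation* is a completely positive, trace-nonincreasing map, and a *channel* is a trace-preserving operation. Either is called *symmetric* if every Kraus operator satisfies $KU_{\rm in}(g)=U_{\rm out}(g)K$. This is the strong symmetry condition.

We write $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$, so that $F(\rho,M\rho M^\dagger)=\|\sqrt\rho M\sqrt\rho\|_1$. We use three known facts.

**(F1)** Fidelity does not decrease under channels, or when either argument is increased in the operator order [16].

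**(F2)** On positive operators of trace at most one,
$$\Theta(\rho,\sigma)=\arccos\Big[F(\rho,\sigma)+\sqrt{(1-\operatorname{Tr}\rho)(1-\operatorname{Tr}\sigma)}\Big]$$
is a metric that does not increase under operations [16]. If either argument is normalized, $\cos\Theta=F$.

**(F3)** Let $\sigma$ be a state on $EC$ and let $\mathcal N:E\to E'$ be a channel with Kraus operators $N_i$. There is an operation $\mathcal R:E'\to E$, depending only on $\mathcal N$ and $\sigma_E$, such that [17]
$$-2\ln F(\sigma,\mathcal R\mathcal N\sigma)\le\delta:=I(E:C)_\sigma-I(E':C)_{\mathcal N\sigma}.$$
Its Kraus operators are proportional to $\sigma_E^{z}N_i^\dagger\,\mathcal N(\sigma_E)^{-z}$ with $\operatorname{Re}z=1/2$, where powers are taken on the support. Since $\cos\theta\le e^{-\theta^2/2}$ on $[0,\pi/2]$, this gives $\Theta(\sigma,\mathcal R\mathcal N\sigma)\le\sqrt\delta$.

### A. Charge insertions and the block fidelity correlator

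Fix a nontrivial irreducible representation $\mu$ on a space $V$ of dimension $d_\mu$. Let $\Omega=|\Omega\rangle\langle\Omega|$ be the singlet on $V\otimes\bar V$, and let $X,Y$ be disjoint regions.

**Definition 1.** A *charge insertion* is a map
$$\Phi(\rho)=(\mathcal S_X\otimes\mathcal S_Y)(\rho\otimes\Omega),$$
where $\mathcal S_X:XV\to X$ and $\mathcal S_Y:Y\bar V\to Y$ are symmetric operations. We set
$$F^{\rm ins}_\mu(X,Y;\rho)=\sup_\Phi F(\rho,\Phi\rho).$$
The quantity $F^{\rm op}_\mu$ is the same supremum with one Kraus operator on each side.

A symmetric Kraus operator $XV\to X$ has the form $\sum_aO_a\otimes\langle a|$, where the $O_a$ form a multiplet of type $\mu$ and $\sum_aO_aO_a^\dagger\le1$. With one Kraus operator on each side, $\Phi\rho=M\rho M^\dagger$, where
$$M=d_\mu^{-1/2}\sum_aO_a(X)\,O'_a(Y)^\dagger,\qquad \|M\|\le1. \tag{1}$$
Thus $F^{\rm op}_\mu$ is the correlator of Ref. [1], optimized over normalized charged operators.

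Decompose the Hilbert space of any system $E$ as $\bigoplus_\lambda V_\lambda\otimes\mathcal M_\lambda$, with $V_\lambda$ irreducible and isotypic projectors $P_\lambda$. The *blocking channel*
$$\mathcal T_E(\cdot)=\bigoplus_\lambda\operatorname{Tr}_{\mathcal M_\lambda}(P_\lambda\cdot P_\lambda)$$
keeps only the total charge. Its output is a register $Q=\bigoplus_\lambda V_\lambda$, which we take large enough to contain every irreducible representation that occurs. Its Kraus operators $1_{V_\lambda}\otimes\langle m|$ are symmetric.

**Definition 2.** The *block fidelity correlator* is
$$F^{\rm blk}_\mu(X,Y;\rho)=F\big(\mathcal T_X\mathcal T_Y\rho,\ \mathcal T_{XV}\mathcal T_{Y\bar V}(\rho\otimes\Omega)\big). \tag{2}$$

For Abelian $G$, let $\rho^{\lambda,\lambda'}=\operatorname{Tr}_{XY}(P^X_\lambda P^Y_{\lambda'}\rho)$. Then
$$F^{\rm blk}_\mu=\sum_{\lambda,\lambda'}F\big(\rho^{\lambda,\lambda'},\rho^{\lambda+\mu,\lambda'-\mu}\big).$$
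This is large when the rest of the system cannot detect the transfer of a charge from $Y$ to $X$.

**Lemma 1.** *If $\mathcal S:E\to E'$ is a symmetric operation, then $\mathcal T_E-\mathcal T_{E'}\mathcal S$ is completely positive. It vanishes if $\mathcal S$ is a channel.*

*Proof.* By Schur's lemma, the Kraus operators of $\mathcal S$ are $\bigoplus_\lambda1\otimes k_{i\lambda}$. Hence
$$\mathcal T_{E'}\mathcal S(\cdot)=\bigoplus_\lambda\operatorname{Tr}_{\mathcal M_\lambda}\big[(1\otimes e_\lambda)P_\lambda\cdot P_\lambda\big],\qquad e_\lambda=\sum_ik_{i\lambda}^\dagger k_{i\lambda}.$$
Here $e_\lambda\le1$, with equality for a channel. ∎

**Lemma 2.** *Let $q_X,q_Y$ be the Hilbert space dimensions of $X,Y$.*

1. $F^{\rm op}_\mu\le F^{\rm ins}_\mu\le F^{\rm blk}_\mu\le(d_\mu q_Xq_Y)^2F^{\rm op}_\mu$.
2. *$F_\mu^{\rm blk}$ is unchanged by symmetric channels acting inside $X$ or inside $Y$.*
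3. *It does not decrease under channels acting outside $X\cup Y$.*
4. *It does not decrease when $X,Y$ are enlarged while remaining disjoint.*
5. *Replacing $\rho$ by $\rho'$ changes $\arccos F_\mu^{\rm blk}$ by at most $2\Theta(\rho,\rho')$.*

*Proof.* The first inequality in item 1 holds by definition. For the second, apply $\mathcal T_X\mathcal T_Y$ to $\rho$ and $\Phi\rho$, and use Lemma 1 and (F1).

For the third, note that $F(aa^\dagger,bb^\dagger)=\|a^\dagger b\|_1$ for rectangular matrices $a,b$. Applying this to block rows gives
$$F\Big(\sum_iA_i\rho A_i^\dagger,\sum_jB_j\rho B_j^\dagger\Big)\le\sum_{ij}\|\sqrt\rho\,A_i^\dagger B_j\sqrt\rho\|_1. \tag{3}$$
The channels $\mathcal T_X$ and $\mathcal T_{XV}$ have at most $q_X$ and $d_\mu q_X$ Kraus operators, $a_i$ and $b_j$ respectively. Each $a_i^\dagger b_j$ is a symmetric contraction $XV\to X$, and the same holds at $Y$. So Eq. (3) bounds Eq. (2) by at most $(d_\mu q_Xq_Y)^2$ terms, each at most $F^{\rm op}_\mu$.

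Item 2 follows from Lemma 1. Item 3 follows from (F1), since such channels commute with the blocking maps.

For item 4, Lemma 1 gives $\mathcal T_{XB}=\mathcal T_{QB}\mathcal T_X$ and $\mathcal T_{XBV}=\mathcal T_{QB}\mathcal T_{XV}$. Enlarging $X$ by $B$ therefore applies the same channel to both arguments of Eq. (2).

Item 5 follows from (F2). ∎

By item 1, the three correlators define the same long-range order for regions of bounded size.

### B. Lossless stability theorem

A *symmetric circuit* is a sequence of local symmetric channels, called gates. Gates may add or discard neutral ancillas of any dimension, so the channels of Ref. [1] are included.

A gate lies in the *light cone* of $X$ if it touches $X$ or shares a site with an earlier gate in that light cone. The circuit has *range* $r$ if, for every $X$, these gates lie within the $r$-neighborhood $X^r$. A depth-$D$ circuit of bounded-size gates has $r=O(D)$.

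For regions $A\subseteq\tilde A$, let $B=\tilde A\setminus A$ and let $C$ be the complement of $\tilde A$. Define
$$\delta_\sigma(A,\tilde A)=I(A:C|B)_\sigma-I(Q:C|B)_{\mathcal T_A\sigma}\ \ge 0 .$$
This is the part of the conditional mutual information that is *not* carried by the charge of $A$. It is the quantity in the recoverability criterion of Refs. [1,4], evaluated for the blocking channel. It can vanish in an SW-SSB state, as in Sec. III B, although the conditional mutual information itself cannot [1].

**Theorem 1.** *Let $\rho$ be invariant, let $\mathcal E$ be a symmetric circuit of range $r$, and put $\sigma=\mathcal E[\rho]$. If $X^r\cap Y^r=\emptyset$, then*
$$F^{\rm blk}_\mu(X^r,Y^r;\sigma)\ \ge\ F^{\rm blk}_\mu(X,Y;\rho)\ \ge\ F^{\rm op}_\mu(X,Y;\rho). \tag{4}$$
*Moreover, for any disjoint regions $\tilde X\supseteq X^r$ and $\tilde Y\supseteq Y^r$,*
$$F^{\rm ins}_\mu(\tilde X,\tilde Y;\sigma)\ \ge\ F^{\rm blk}_\mu(X,Y;\rho)-\sqrt{\delta_\sigma(X^r,\tilde X)}-\sqrt{\delta_\sigma(Y^r,\tilde Y)}. \tag{5}$$

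*Proof.* A gate outside both light cones shares no site with an earlier gate inside them. We can therefore reorder the circuit as $\mathcal E=(\mathcal E_X\otimes\mathcal E_Y)\mathcal E_0$. Here $\mathcal E_X$ acts in $X^r$, $\mathcal E_Y$ acts in $Y^r$, and $\mathcal E_0$ acts outside $X\cup Y$. Items 2, 4 and 3 of Lemma 2, in that order, give
$$F^{\rm blk}_\mu(X^r,Y^r;\sigma)=F^{\rm blk}_\mu(X^r,Y^r;\mathcal E_0\rho)\ge F^{\rm blk}_\mu(X,Y;\mathcal E_0\rho)\ge F^{\rm blk}_\mu(X,Y;\rho). \tag{6}$$
With item 1, this proves Eq. (4).

Abbreviate the two entropic terms as $\delta_X,\delta_Y$. Apply (F3) with $E=\tilde X$ and $\mathcal N=\mathcal T_{X^r}$. This gives an operation $\mathcal R_X$ with
$$\Theta(\sigma,\mathcal R_X\mathcal T_{X^r}\sigma)\le\sqrt{\delta_X}.$$
The marginal $\sigma_{\tilde X}$ and its blocked version are invariant. Each factor in the Kraus operators of $\mathcal R_X$ is therefore symmetric, and so is $\mathcal R_X$. Construct $\mathcal R_Y$ in the same way. Then
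$$\Phi(\cdot)=\big(\mathcal R_X\mathcal T_{X^rV}\otimes\mathcal R_Y\mathcal T_{Y^r\bar V}\big)(\cdot\otimes\Omega)$$
is a charge insertion on $\tilde X,\tilde Y$. It merges each probe with the block charge and then rebuilds the block.

Let $\sigma'=(\mathcal R_X\mathcal T_{X^r}\otimes\mathcal R_Y\mathcal T_{Y^r})\sigma$. By (F2),
$$\Theta(\sigma,\sigma')\le\sqrt{\delta_X}+\sqrt{\delta_Y},\qquad\Theta(\sigma',\Phi\sigma)\le\arccos F_\mu^{\rm blk}(X^r,Y^r;\sigma).$$
Add these bounds. Since cosine is decreasing on $[0,\pi/2]$ and 1-Lipschitz,
$$F(\sigma,\Phi\sigma)\ge F_\mu^{\rm blk}(X^r,Y^r;\sigma)-\sqrt{\delta_X}-\sqrt{\delta_Y}. \tag{7}$$
Equation (5) now follows from Eq. (4). ∎

Combining Eq. (4) with the last inequality in item 1 of Lemma 2 recovers both stability theorems of Ref. [1]. All dependence on depth enters through that last inequality.

### C. Continuous time and non-invertibility

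Consider a Lindbladian $\mathcal L(t)=\sum_\Gamma\mathcal L_\Gamma(t)$ whose local Hamiltonian terms and jump operators commute with the symmetry. Suppose that every support $\Gamma$ has diameter at most $\ell$ and meets at most $\Delta$ supports, including itself. Suppose also that $\|\mathcal L_\Gamma(t)\|_\diamond\le J$. Put $v=e^2\ell J\Delta$, and let $\mathcal E_t$ be the evolution up to time $t$.

**Theorem 2.** *If $r\ge vt$ and $X^r\cap Y^r=\emptyset$, then*
$$F^{\rm blk}_\mu(X^r,Y^r;\mathcal E_t\rho)\ge F^{\rm blk}_\mu(X,Y;\rho)-2\sqrt{|X|+|Y|}\;e^{-r/2\ell}. \tag{8}$$

*Proof.* Let $\mathcal E^0_t$ be the evolution with all terms touching $X\cup Y$ removed. Appendix A shows that replacing $\mathcal E_t$ by $\mathcal E_t^0$ changes each of the two blocked states by at most $(|X|+|Y|)e^{-r/\ell}$ in trace norm. For any states, the Hölder and Powers–Størmer inequalities give
$$|F(\alpha,\tau)-F(\alpha',\tau)|\le\|\sqrt\alpha-\sqrt{\alpha'}\|_2\le\|\alpha-\alpha'\|_1^{1/2}.$$
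Use this once for each argument. Then apply the two inequalities in Eq. (6) to $\mathcal E_t^0$. ∎

**Corollary 1.** *Suppose $F^{\rm op}_\mu(X,Y;\rho)\ge c$. Let $\tilde\rho$ be any state of a second layer of spins, and let $|\psi\rangle$ be a symmetric pure product state. Every symmetric circuit with $2r<\operatorname{dist}(X,Y)$ satisfies*
$$\langle\psi|\mathcal E[\rho\otimes\tilde\rho]|\psi\rangle\le\tfrac12\big(1+\sqrt{1-c^2}\big).$$
*The same holds for Lindbladian evolution with $vt\le r$, with $c$ reduced by the error in Eq. (8), as long as it remains positive.*

*Proof.* Stacking with $\tilde\rho$ does not decrease $F_\mu^{\rm op}$. In $\psi$, the block $X^r$ has a one-dimensional charge $\chi$, and $\chi\otimes\mu\not\cong\chi$. So $F^{\rm blk}_\mu$ vanishes for $\psi$. Theorem 1 or 2, together with item 5 of Lemma 2, gives
$$2\Theta(\mathcal E[\rho\otimes\tilde\rho],\psi)\ge\frac\pi2-\arccos c .$$
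The overlap equals $\cos^2\Theta$, which gives the bound. ∎

Trivializing an SW-SSB state of linear size $L$ therefore takes depth or time $\Omega(L)$, even if a small constant error is allowed. This scaling is optimal. For the Ising symmetry, depth $O(L)$ suffices to sweep all charges onto one site.

### D. Infinite systems and a zero–one law

An invariant state $\omega$ on $\mathbb Z^d$ is a consistent family of invariant density matrices $\omega_\Lambda$ on finite regions. Let $\eta=1_V/d_\mu$. We define
$$f_\mu(\omega)=\sup_{A,\ \mathcal S}\ \inf_{\Lambda\supseteq A}F\big(\omega_\Lambda,\mathcal S(\omega_\Lambda\otimes\eta)\big),$$
where $A$ is finite and $\mathcal S:AV\to A$ is a symmetric operation. The corresponding block quantities are
$$k(A|B)=F\big(\mathcal T_A\omega_{AB},\mathcal T_{AV}(\omega_{AB}\otimes\eta)\big),\qquad k(A)=\inf_Bk(A|B),$$
with $B$ finite and disjoint from $A$.

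The proofs above apply to these one-point quantities when $Y$ is deleted and $\Omega$ is replaced by $\eta$. The only change is the counting in Eq. (3), which becomes
$$k(A|B)\le(d_\mu q_A)^2\max_{O,a}\|\sqrt{\omega_{AB}}\,O_a\sqrt{\omega_{AB}}\|_1. \tag{9}$$
The maximum runs over a finite list of normalized multiplets on $A$, independent of $B$.

We need one elementary observation. The conditional entropy $S(A|B)$ decreases as $B$ grows, and it is bounded below by $-\ln q_A$. For every $\epsilon>0$ there is thus a finite $B$ such that
$$I(A:C|B)=S(A|B)-S(A|BC)\le\epsilon^2\quad\text{for all finite }C\text{ disjoint from }AB. \tag{10}$$

**Theorem 3.** *For every invariant $\omega$, we have $f_\mu(\omega)=\sup_Ak(A)$. If $\mathcal E$ is a symmetric circuit of finite depth, or a finite-time evolution as in Sec. II C, then*
$$f_\mu(\mathcal E\omega)\ge f_\mu(\omega).$$

*Proof.* Lemma 1 and (F1) give $f_\mu\le\sup_Ak(A)$. Conversely, fix $A$ and choose $B$ as in Eq. (10). The insertion constructed in Theorem 1 depends only on $\omega_{AB}$. In every finite volume its correction satisfies $\delta\le\epsilon^2$. Equation (7) therefore gives $f_\mu\ge k(A)-\epsilon$.

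A finite marginal of $\mathcal E\omega$ is the limit of the corresponding marginals of finite-volume evolutions. This is immediate for circuits and is proved for Lindbladians in Ref. [18]. Apply Theorem 1 or 2 in finite volume, and use that partial traces outside $A^r$ do not decrease the fidelity. We obtain
$$k(A^r;\mathcal E\omega)\ge k(A;\omega)-o(1)\qquad(r\to\infty).$$
Taking the supremum over $A$ proves monotonicity. ∎

By Eq. (9), $f_\mu>0$ exactly when some operator of type $\mu$ has nonzero local fidelity in the sense of Refs. [7,8].

The definition of Ref. [1] also implies $f_\mu>0$. Suppose $\rho_L\to\omega$ locally and $F_\mu^{\rm op}(X,Y_L;\rho_L)\ge c$, with $Y_L$ receding to infinity. Tracing out everything beyond a fixed finite region in Eq. (2) gives $k(X)\ge c$.

Call $\omega$ *clustering* if the connected correlation of any two local operators tends to zero as one is translated to infinity.

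**Theorem 4.** *If $\omega$ is invariant, translation invariant and clustering, then $f_\mu(\omega)\in\{0,1\}$. Consequently, $f_\mu(\omega)>0$ implies $f_\mu(\mathcal E\omega)=1$ for every $\mathcal E$ in Theorem 3.*

*Proof.* Suppose $k(A)=c>0$ for some $A$. We combine many distant copies of $A$ into a single block.

Appendix B proves the following estimate. For any $B$, take $n$ independent copies of $\omega_{AB}$ and block the $n$ copies of $A$ together. The resulting block fidelity is at least $1-C_0/n$, where
$$C_0=2d_\mu(d_\mu q_A)^8/c^4 .$$
This constant does not depend on $B$.

Fix $n>C_0$ and $\epsilon>0$. By Eq. (10), choose $B$ with $I(A:C|B)\le\epsilon^2/n$ for all $C$. By clustering, we can successively choose disjoint translates $A_iB_i$ so far apart that
$$\Theta(\omega_{\mathbf{AB}},\omega_{AB}^{\otimes n})\le\epsilon,\qquad \mathbf A=\bigcup_{i=1}^nA_i,\quad\mathbf B=\bigcup_{i=1}^nB_i .$$
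Item 5 of Lemma 2 gives $\arccos k(\mathbf A|\mathbf B)\le\arccos(1-C_0/n)+2\epsilon$.

Let $C$ be any further finite region. The chain rule and strong subadditivity give
$$I(\mathbf A:C|\mathbf B)=\sum_iI(A_i:C|\mathbf BA_{<i})\le\sum_iI\big(A_i:CA_{<i}(\mathbf B\setminus B_i)\,\big|\,B_i\big)\le\epsilon^2 .$$
Apply (F3) with $E=\mathbf BC$, with $\mathcal N=\operatorname{Tr}_C$, and with $\mathbf A$ as the untouched system. This gives an operation $\mathbf B\to\mathbf BC$ that produces $\omega_{\mathbf{AB}C}$ from $\omega_{\mathbf{AB}}$ within angle $\epsilon$. It commutes with both blocking maps, so (F2) yields
$$\arccos k(\mathbf A|\mathbf BC)\le\arccos(1-C_0/n)+4\epsilon .$$
This holds for every $C$, and hence $f_\mu\ge1-C_0/n-4\epsilon$. Let $\epsilon\to0$ and $n\to\infty$. The final statement follows from Theorem 3. ∎

Recovery maps were used to control the volume dependence of a local fidelity in Ref. [7]. The dichotomy is reminiscent of the Connes spectrum of a group action [19], although the proof uses only finite-dimensional arguments.

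## III. Examples

### A. SW-SSB in thermal states

Reference [1] conjectured that a Gibbs state in a fixed charge sector has SW-SSB at every nonzero temperature, unless it has ordinary symmetry breaking. Supporting results appear in Refs. [6,20,21]. Yin and Zheng [22] obtained a size-independent bound from the energy cost of the probe, which covers Ising parity sectors.

We use the same kind of energy estimate. For general groups there is a further difficulty: charged operators can have kernels, and one must show that the state does not concentrate in them. We do this without assuming clustering, translation invariance or equivalence of ensembles.

Take $N$ sites, each carrying the same $q$-dimensional representation $u$. Let $H=\sum_\Gamma H_\Gamma$ be symmetric, with $\sum_{\Gamma\ni x}\|H_\Gamma\|\le J$ for all $x$. Let $P\ne0$ project onto the sector of a one-dimensional representation, and put $\rho\propto Pe^{-\beta H}$.

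Some sectors must be excluded, since the empty sector of hard-core bosons is a pure product state. For a one-dimensional representation $\chi$ contained in $u$, let $p_\chi^x$ be its isotypic projector at site $x$. Call $\chi$ *extremal* if, for every $k$, all $k$-site vectors of charge $\chi^k$ lie in the range of $p_\chi^{\otimes k}$. We assume that for some $\gamma>0$,
$$P\,\frac1N\sum_xp^x_\chi\le(1-\gamma)P\qquad\text{for every extremal }\chi. \tag{11}$$

For $\mathrm U(1)$, only the smallest and largest on-site charges are extremal, because every other charge is a rational convex combination of these two. Condition (11) then holds whenever the filling stays away from both endpoints.

If $G$ has finitely many one-dimensional representations and $u$ is not scalar, there are no extremal charges. To see this, take an irreducible $\lambda\ne\chi$ in $u$. The antisymmetric vector in $V_\lambda^{\otimes d_\lambda}$ has charge $\det\lambda$, and $(\det\lambda)^m=\chi^{md_\lambda}$ for some $m\ge1$. Thus Eq. (11) is automatic for finite groups, $\mathrm{SU}(n)$ and $\mathrm{SO}(3)$.

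**Theorem 5.** *Assume Eq. (11) and $0\le\beta<\infty$. There are $c>0$ and $N_0$, depending only on $u$, $\gamma$ and $\beta J$, with the following property. For $N\ge N_0$, some charged single-site multiplet from a fixed finite list satisfies*
$$F(\rho,M_{xy}\rho M_{xy}^\dagger)\ge c\quad\text{for all }x\ne y,\qquad M_{xy}=d_\mu^{-1/2}\sum_aO_a(x)O_a(y)^\dagger .$$

*Proof.* Write $\langle\cdot\rangle$ for expectation in $\rho$. Define the increasing function $\varphi_k(w)=w\,e^{-2\beta Jk/\sqrt w}$.

*Step 1: an energy estimate.* Let $M$ be a symmetric contraction on at most $k$ sites, with $w=\langle M^\dagger M\rangle>0$. Since $M$ preserves the sector, we can expand in its energy eigenstates, with Gibbs probabilities $p_i$:
$$R:=\operatorname{Tr}(\sqrt\rho M\sqrt\rho M^\dagger)=\sum_{ij}p_i|M_{ji}|^2e^{-\beta(E_j-E_i)/2}.$$
The weights $p_i|M_{ji}|^2$ sum to $w$. By Cauchy–Schwarz,
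$$\sum_{ij}p_i|M_{ji}|^2(E_j-E_i)=\langle M^\dagger[H,M]\rangle\le2Jk\sqrt w .$$
Jensen's inequality gives $R\ge we^{-\beta Jk/\sqrt w}$. Also $R\le\|\sqrt\rho M\sqrt\rho\|_1$ and $R^2\le w\langle MM^\dagger\rangle$. Hence
$$F(\rho,M\rho M^\dagger)\ge\varphi_k(w),\qquad\langle MM^\dagger\rangle\ge\varphi_k(w). \tag{12}$$

*Step 2: the charges are not frozen.* Define
$$\Pi_{xy}=1-\sum_\chi p^x_\chi p^y_\chi,\qquad \epsilon=\max_{x\ne y}\langle\Pi_{xy}\rangle .$$
We show that $\epsilon\ge\epsilon_0$ for a constant $\epsilon_0>0$. We may assume $\epsilon\le1/2$. Then, at a fixed site $0$, some $\chi$ has $\langle p_\chi^0\rangle\ge1/(2q)$. For every $y\ne0$,
$$p^0_\chi(1-p^y_\chi)\le\Pi_{0y}.$$
If $\chi$ is extremal, averaging over $y$ and using Eq. (11) gives $\epsilon\ge\gamma/(2q)$.

Otherwise there is a $k$, depending only on $u$ and $\chi$, and a unit vector $\xi'$ of charge $\chi^k$ on sites $1,\dots,k$ that is orthogonal to the range of $p_\chi^{\otimes k}$. We may assume $\epsilon\le1/(4qk)$, so that $\langle p^0_\chi\cdots p^k_\chi\rangle\ge1/(4q)$. Some unit vector $\xi$ in the range of $p_\chi^{\otimes k}$ then has
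$$\big\langle p^0_\chi\otimes|\xi\rangle\langle\xi|\big\rangle\ge w_0:=1/(4q^{k+1}).$$
The contraction $M=p^0_\chi\otimes|\xi'\rangle\langle\xi|$ is symmetric and satisfies $MM^\dagger\le\sum_{y=1}^k\Pi_{0y}$. Equation (12) gives $k\epsilon\ge\varphi_{k+1}(w_0)$, as required.

*Step 3: a charged operator acts nontrivially on one pair.* Choose a Hilbert–Schmidt orthonormal basis $\{e_\alpha\}$ of single-site operators that consists of irreducible multiplets. The swap of two sites is $W=\sum_\alpha e_\alpha(x)e_\alpha(y)^\dagger$.

Let $W_0$ be the neutral part of this sum. When both sites have type $\lambda$, it equals $1/d_\lambda$ times the swap of the multiplicity spaces. When their types differ, it vanishes. Both $W$ and $W_0$ commute with $\Pi_{xy}$, and $\|W_0\Pi_{xy}\|\le1/2$. Therefore
$$(W-W_0)^2\ge\tfrac14\Pi_{xy}.$$

Normalize each charged multiplet as $O_a=d_\mu^{-1/2}e_a$. Then $W-W_0$ is a linear combination of the operators $M_{xy}$, with coefficients $d_\mu^{3/2}$ whose sum is at most $q^3$. Take the pair attaining $\epsilon$ and apply the triangle inequality to $\|(W-W_0)\sqrt\rho\|_2$. Some multiplet satisfies
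$$\langle M_{xy}^\dagger M_{xy}\rangle\ge w_1:=\epsilon_0/(4q^6).$$

*Step 4: all pairs.* Given $x'\ne y'$, let $W'$ be a permutation of at most four sites taking $(x,y)$ to $(x',y')$. It is a symmetric unitary. Apply the second bound in Eq. (12) to $W'(M_{xy}^\dagger M_{xy})^{1/2}$ to obtain
$$\langle M_{x'y'}^\dagger M_{x'y'}\rangle\ge\varphi_4(w_1).$$
The first bound in Eq. (12), applied to $M_{x'y'}$, proves the theorem with $c=\varphi_2(\varphi_4(w_1))$. ∎

This proves the conjecture under Eq. (11), with long-range order understood as a uniform positive lower bound. By Corollary 1, strongly symmetric local dynamics needs time $\Omega(L)$ to cool any such state to a symmetric pure product state.

### B. Exponential loss for single operators

We next show that Theorem 1 cannot hold with $F^{\rm op}$ on the left-hand side.

Take qubits on a $d$-dimensional torus, with Pauli operators $\mathsf X_i,\mathsf Z_i$ and Ising symmetry $\prod_i\mathsf X_i$. The state $\rho_0\propto1+\prod_i\mathsf X_i$ has $F^{\rm op}=1$. Divide the torus into cubic cells of $n=b^d$ sites, with $b\ge2$.

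**Proposition 1.** *There is a symmetric circuit of depth $O(b)$ whose output $\sigma=\mathcal E[\rho_0]$ satisfies*
$$F^{\rm op}(X,Y;\sigma)\le2^{6-n},\qquad F^{\rm ins}(X,Y;\sigma)=1$$
*for all disjoint nonempty unions of cells $X,Y$, of any size.*

*Proof.* In each cell, sweep the parity to a corner. This uses the symmetric gate that measures $\mathsf X_i$ and, on outcome $-1$, applies $\mathsf Z_i\mathsf Z_j$ with $j$ the next site. Broadcast the parity through neutral ancillas. If it is odd, apply $\mathsf Z_i\mathsf Z_j$ with probability $1/2$ on every edge of the cell.

The output is $\sigma=2P_{\rm even}\bigotimes_{\rm cells}\tau$, where $P_{\rm even}$ fixes the total parity and
$$\tau=\tfrac12(|+\rangle\langle+|)^{\otimes n}+\tfrac1{2K}P^{\rm cell}_{\rm odd},\qquad K=2^{n-1}.$$
Let $\tau_X$ be the product of $\tau$ over the cells in $X$. Since $\sigma\le2\bigotimes\tau$, (F1) bounds the correlator of odd contractions $O,O'$ by
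$$2\,\|\sqrt{\tau_X}O\sqrt{\tau_X}\|_1\,\|\sqrt{\tau_Y}O'\sqrt{\tau_Y}\|_1 .$$

Within the support of $\tau_X$, let $\Pi_j$ project onto configurations with $j$ odd cells. The corresponding eigenvalue of $\tau_X$ is proportional to $K^{-j}$. Put $O_s=\sum_j\Pi_{j+s}O\Pi_j$. This is a contraction, and it vanishes for even $s$.

The operator $\sqrt{\tau_X}O_s\sqrt{\tau_X}$ equals $K^{-s/2}O_s\tau_X$ for $s>0$, and $K^{s/2}\tau_XO_s$ for $s<0$. Hence
$$\|\sqrt{\tau_X}O\sqrt{\tau_X}\|_1\le\sum_{s\ \rm odd}K^{-|s|/2}\le4K^{-1/2}.$$
This gives $F^{\rm op}\le32/K=2^{6-n}$.

For the insertion, choose one cell in each region. Measure its parity and replace it by the normalized component of $\tau$ with the opposite parity. All Kraus operators are odd, and the combined map leaves $\sigma$ unchanged. ∎

The worst-case loss for the original correlator at depth $D$ is therefore exponential in $D^d$, matching the bound from Lemma 2. In this example $\delta_\sigma(X,X)=0$, because the state of $X$ given its parity is independent of the rest. Equation (5) thus gives the exact answer.

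### C. Necessity of the entropic correction

We now show that the last two terms in Eq. (5) cannot be dropped. Let the side $L$ of the torus be a multiple of $2b$, and write $\bar x=x+(L/2)e_1$.

**Proposition 2.** *There is an SW-SSB state with $F^{\rm op}=1$, and a symmetric circuit of depth $O(b)$, whose output satisfies $F^{\rm ins}(X,Y;\sigma)\le2^{-n/2}$ for all disjoint unions of cells with $\bar X\cap(X\cup Y)=\emptyset$.*

*Proof.* Start from $\rho_0$ and add four neutral classical bits $a_0,a_1,a_0',a_1'$ at each site. Let the bits $a_p(x)$ be independent and uniform, and set $a'_p(\bar x)=a_p(x)$. Ordinary correlations between disjoint charged operators vanish, because the state is diagonal in the $\mathsf X$ basis.

In each cell, the circuit measures the parity $p\in\{0,1\}$ and resets all bits $a_{1-p}$ in that cell to zero.

Let $\Pi$ project onto configurations in which $a_p(x)=a'_p(\bar x)$ for all $x\in X$, where $p$ is the parity of the cell containing $x$. Then $\Pi\sigma=\sigma$, so $F(\sigma,\Phi\sigma)\le\sqrt{\operatorname{Tr}(\Pi\,\Phi\sigma)}$.

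Both $\sigma$ and $\Pi$ are diagonal. Only the classical transition probabilities of $\Phi$ therefore enter this trace. Fix an input and an output configuration on $X\cup Y$. The insertion flips the parity of $X$, so some cell in $X$ changes from $p$ to $1-p$.

To pass the test $\Pi$, the output in that cell must match the $n$ distant bits $a'_{1-p}(\bar x)$. These bits are uniform and independent of the input on $X\cup Y$, since their only copies were erased. Hence $\operatorname{Tr}(\Pi\,\Phi\sigma)\le2^{-n}$. ∎

The block correlator of this state still equals one.

## IV. Summary and Outlook

We established the following results.

1. The block fidelity correlator defines the same order as the usual fidelity correlator, and it never decreases along the light cone of a symmetric circuit (Theorem 1). For Lindbladians the loss is exponentially small (Theorem 2).
2. In infinite systems, the optimal fidelity of a local charge insertion is exactly monotone (Theorem 3). It equals zero or one in translation-invariant clustering states (Theorem 4).
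3. Canonical Gibbs states satisfying Eq. (11) have long-range fidelity order at every nonzero temperature (Theorem 5).
4. No depth-independent theorem holds for single normalized operators, and the finite-volume correction cannot be omitted (Propositions 1 and 2).

Two questions remain open.

1. Theorem 4 does not bound the size of the insertion needed to reach fidelity $1-\epsilon$. How does this size grow near an SW-SSB transition?
2. Our blocking channel relies on the symmetry being on site. Is there an analogue for higher-form or anomalous symmetries?

## Appendix A: Light-cone estimate

We adapt the Lieb–Robinson argument for Lindbladians [18,23]. Let $\mathcal T$ denote either $\mathcal T_{X^r}\mathcal T_{Y^r}$ or $\mathcal T_{X^rV}\mathcal T_{Y^r\bar V}(\cdot\otimes\Omega)$. Call $\Gamma$ *interior* if it lies in $X^r$ or in $Y^r$. Each $\mathcal L_\Gamma(s)$ generates symmetric channels, so Lemma 1 gives $\mathcal T\mathcal L_\Gamma(s)=0$ for interior $\Gamma$.

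Let $\mathcal E_{t,s}$ be the propagator from $s$ to $t$, and define
$$c_\Gamma(s)=\sup_{s'}\|\mathcal T\mathcal E_{t,s}\mathcal L_\Gamma(s')\|_\diamond\le J .$$
Let $\mathcal E^\Gamma$ be the propagator with all terms meeting $\Gamma$ removed. It commutes with $\mathcal L_\Gamma$, so $\mathcal T\mathcal E^\Gamma_{t,s}\mathcal L_\Gamma=0$ for interior $\Gamma$. Duhamel's formula reads
$$\mathcal E_{t,s}=\mathcal E^\Gamma_{t,s}+\int_s^t dz\sum_{\Gamma'\cap\Gamma\ne\emptyset}\mathcal E_{t,z}\,\mathcal L_{\Gamma'}(z)\,\mathcal E^\Gamma_{z,s}.$$
For interior $\Gamma$ it implies
$$c_\Gamma(s)\le J\sum_{\Gamma'\cap\Gamma\ne\emptyset}\int_s^tc_{\Gamma'}(z)\,dz .$$

If $\Gamma$ touches $X\cup Y$, this inequality can be applied $p=\lfloor r/\ell\rfloor$ times, giving $c_\Gamma(s)\le J\,[J\Delta(t-s)]^p/p!$. At most $\Delta(|X|+|Y|)$ terms touch $X\cup Y$. A second use of Duhamel's formula yields
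$$\|\mathcal T(\mathcal E_t-\mathcal E^0_t)\|_\diamond\le(|X|+|Y|)\frac{(J\Delta t)^{p+1}}{(p+1)!}\le(|X|+|Y|)\,e^{-r/\ell}.$$
The last step uses $m!\ge(m/e)^m$ and $p+1\ge r/\ell\ge e^2J\Delta t$.

## Appendix B: Independent copies

Let $\tau=\omega_{AB}$, and suppose $k(A|B)\ge c$. We show that the block fidelity of $\tau^{\otimes n}$ is at least $1-C_0/n$.

By Eq. (9), there is a normalized multiplet on $A$ with $\|\sqrt\tau O_a\sqrt\tau\|_1\ge c/(d_\mu q_A)^2$ for some $a$. Invariance of $\tau$ and Schur's lemma give
$$\operatorname{Tr}(\sqrt\tau O_a\sqrt\tau O_b^\dagger)=m\,\delta_{ab}.$$
As in Refs. [5,6], Hölder's inequality gives $\|\sqrt\tau O_a\sqrt\tau\|_1\le\|\tau^{1/4}O_a\tau^{1/4}\|_2$. Hence $m\ge c^2/(d_\mu q_A)^4$.

Let $\psi=|\sqrt\tau\rangle^{\otimes n}$ be the canonical purification, with $G$ acting trivially on the purifying system. The operators
$$M_{ab}=\frac1n\sum_{i=1}^nO_a^{(i)}\otimes\overline{O_b^{(i)}}$$
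are averages of $n$ independent contractions, each with mean $m\delta_{ab}$ in $\psi$. Thus $\|(M_{ab}-m\delta_{ab})\psi\|\le n^{-1/2}$, and the same holds for $M_{ab}^\dagger$.

Purify $\eta$ with a neutral system $V'$, and set
$$\phi=\psi\otimes d_\mu^{-1/2}\sum_a|aa\rangle_{VV'},\qquad M=\sum_{ab}M_{ab}\otimes\langle ab|_{VV'},\qquad \kappa=m\sqrt{d_\mu}.$$
The preceding bounds give
$$\|M\phi-\kappa\psi\|\le d_\mu/\sqrt n,\qquad\|M^\dagger\psi-\kappa\phi\|\le d_\mu/\sqrt n .$$

Consider the Hermitian operator and unit vector
$$\hat M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix},\qquad \zeta=\frac{\psi\oplus\phi}{\sqrt2}.$$
They satisfy $\|(\hat M-\kappa)\zeta\|^2\le d_\mu^2/n$. By Chebyshev's inequality, the weight of $\zeta$ on the nonpositive spectrum of $\hat M$ is at most $d_\mu/(nm^2)$. Let $T$ be the partial isometry in the polar decomposition of $M$. Then
$$\operatorname{Re}\langle\psi|T|\phi\rangle=\langle\zeta|\operatorname{sgn}\hat M|\zeta\rangle\ge1-\frac{2d_\mu}{nm^2}\ge1-\frac{C_0}n .$$

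Let $E$ consist of the $n$ copies of $A$ and the purifying system of $\psi$. The map $M:EVV'\to E$ is symmetric and acts trivially on the copies of $B$. The same is therefore true of the contraction $T$. Lemma 1 and (F1) give
$$|\langle\psi|T|\phi\rangle|\le F\big(\mathcal T_E|\psi\rangle\langle\psi|,\ \mathcal T_{EVV'}|\phi\rangle\langle\phi|\big).$$
Discarding neutral systems is a symmetric channel. By Lemma 1, the right-hand side equals
$$F\big(\mathcal T_{A^n}\tau^{\otimes n},\ \mathcal T_{A^nV}(\tau^{\otimes n}\otimes\eta)\big),$$
which proves the estimate.
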